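\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\px}{\langle x\rangle}
\newcommand{\pxi}{\langle \xi\rangle}

\begin{document}
\title{\bf Exact decay rates for solutions\\ of nonlocal semilinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study solutions of $p(D)u=F(u)$ which vanish at infinity, where the elliptic symbol $p$ is a finite sum of homogeneous terms and is not smooth at the origin. We show that such a solution either decays faster than every power of $|x|$, or is asymptotic to a nonzero homogeneous function. For nonzero solutions we exclude the first possibility for every symbol in dimension one, and for a class containing the fractional Schr\"odinger and Benjamin--Ono operators in any dimension. No sign or symmetry condition is needed. Some restriction on the symbol is necessary: in every dimension $n\ge2$ we construct a nonlocal equation $p(D)u=u^2$ with a nonzero solution in the Schwartz class.
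\end{abstract}

\section{Introduction}
This paper is concerned with the exact behaviour at infinity of complex-valued solutions of
\begin{equation}\label{eq}
Pu=F(u)\quad\text{in }\R^n,\qquad Pu=p(D)u=\F^{-1}(p\hat u),
\end{equation}
where $\hat u(\xi)=\F u(\xi)=\int e^{-ix\xi}u(x)dx$ and $F:\C\to\C$ is a Borel function such that, for some $q>1$,
\begin{equation}\label{F}
|F(z)|\le C_R|z|^q\qquad\text{for } |z|\le R,\quad R>0 .
\end{equation}
Equations of this kind describe the profiles of solitary waves. For analytic symbols the profiles decay exponentially, see Bona and Li \cite{BL}. We consider the symbols introduced by Cappiello, Gramchev and Rodino \cite{CGR}:
\begin{equation}\label{p}
p(\xi)=p_0+\sum_{j=1}^J p_{m_j}(\xi),\qquad |p(\xi)|\ge c\pxi^M,\quad c>0 .
\end{equation}
Here $\pxi=(1+|\xi|^2)^{1/2}$, $p_0\in\C$, and $p_{m_j}\in C^\infty(\R^n\setminus0)$ is positively homogeneous of degree $m_j$, with $0<m_1<\dots<m_J=M$. We always assume that some $p_{m_j}$ is not a polynomial. The least degree $m$ of such a term is the \emph{singularity index}.

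The main theorem of \cite{CGR} treats polynomial $F$ and $[m]>n/2$. It states that a solution in the weighted Sobolev space $H^{s,\ve_0}=\{u:\px^{\ve_0}\langle D\rangle^su\in L^2\}$, $s>n/2$, $\ve_0>0$, satisfies $\partial^\alpha u\in H^{s,t}$ for all $t<|\alpha|+m+n/2$. Cappiello and Nicola \cite{CN} removed the restriction on $m$ and obtained pointwise bounds. If $\px^{\ve_0}u\in L^\infty$, then $u=O(|x|^{-n-m})$ by \cite[Theorem 1.1]{CN}. If moreover $F\in C^\infty$ in the real sense, then $u$ is smooth and
\begin{equation}\label{CN}
\px^{n+m+|\alpha|}\partial^\alpha u\in L^\infty,\qquad\alpha\in\N^n,
\end{equation}
by \cite[Theorem 1.2]{CN}. See \cite{CN2} for symbols with a nonconstant term of degree zero.

These are upper bounds. More precise information is available for special equations, for instance for the generalized Benjamin--Ono equation \cite{Ma}, for ground states of fractional Schr\"odinger and KdV equations \cite{FLS,EV} and, outside the class \eqref{p}, for the Kadomtsev--Petviashvili equations \cite{Gra}. The tail found in such results is proportional to the integral of the nonlinear term. This integral may vanish for a solution which changes sign, and it is then not clear that the solution has an algebraic rate of decay at all. This is a question of unique continuation at infinity. The results of that type which we know for fractional operators require either faster than exponential decay \cite{RW,Kow} or a maximum principle \cite{FN}.

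To state our results, call $p_{m_j}$ \emph{rational} if its product with some nonzero polynomial is a polynomial. Call $u$ \emph{rapidly decreasing} if $u=O(|x|^{-N})$ for all $N$. Whenever the integral converges absolutely, set $\mu_\alpha=\int x^\alpha F(u)\,dx$.

\begin{theorem}\label{thm1}
Assume \eqref{F}, \eqref{p}, and let $u\in L^\infty(\R^n)$ be a solution of \eqref{eq} which tends to $0$ at infinity. Then either $u$ is rapidly decreasing, or there are $\kappa\ge n+m$, $\ve>0$ and a function $\Phi\in C^\infty(\R^n\setminus0)$, $\Phi\not\equiv0$, homogeneous of degree $-\kappa$, such that
\begin{equation}\label{asy}
u(x)=\Phi(x)+O(|x|^{-\kappa-\ve}),\qquad |x|\to\infty .
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] \eqref{asy} holds with $\kappa=n+m$ if and only if $\mu_0\ne0$.
\item[(ii)] Suppose that \eqref{asy} holds, and that $\mu_0\neq0$ or $p_m$ is not rational. Then $\kappa=n+m+d$, where $d$ is the least order of a nonzero moment $\mu_\alpha$, and on $\R^n\setminus0$
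\begin{equation}\label{Phi}
\Phi=-p_0^{-2}\F^{-1}(p_mH),\qquad H(\xi)=\sum_{|\alpha|=d}\frac{\mu_\alpha}{\alpha!}(-i\xi)^\alpha .
\end{equation}
\item[(iii)] Let $F\in C^\infty$. Then $u\in\mathcal S(\R^n)$ in the first case, and in the second case $\partial^\alpha(u-\Phi)=O(|x|^{-\kappa-|\alpha|-\ve})$ for all $\alpha$.
\end{itemize}
\end{theorem}

This contains the bounds of \cite{CGR,CN} for \eqref{eq}, with no initial rate of decay assumed, and it shows when they are attained. In the second case of (iii), for $s\ge0$, we have $u\in H^{s,t}$ if and only if $t<\kappa-n/2$.

Our main result excludes the first alternative. It uses the condition
\begin{equation}\label{H}
\text{each $p_{m_j}$ extends holomorphically to }\Omega=\{\zeta\in\C^n:\ \zeta\cdot\zeta\notin(-\infty,0]\},
\end{equation}
where $\zeta\cdot\zeta=\zeta_1^2+\dots+\zeta_n^2$.

\begin{theorem}\label{thm2}
Assume \eqref{F}, \eqref{p}, \eqref{H}, and that some $p_{m_j}$ is not rational. Then every rapidly decreasing solution of \eqref{eq} is zero. Hence every nonzero bounded solution which tends to $0$ at infinity satisfies \eqref{asy}.

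If, in place of \eqref{H}, the $p_{m_j}$ are only real analytic on $\R^n\setminus0$, the same holds for all $q$ larger than a constant depending on $p$.
\end{theorem}

For $n=1$ we have $\Omega=\{\operatorname{Re}\zeta\neq0\}$ and $p_{m_j}=a_\pm|\xi|^{m_j}$ for $\pm\xi>0$. So \eqref{H} always holds, and a rational term is a polynomial. \emph{In dimension one, Theorem \ref{thm2} therefore covers all the symbols \eqref{p}.} In any dimension, \eqref{H} holds for sums of terms $Q(\xi)|\xi|^\nu$ with $Q$ a polynomial.

One would like to have Theorem \ref{thm2} for all the symbols \eqref{p} in every dimension. This is false.

\begin{theorem}\label{thm3}
Let $n\ge2$, $M>n/2$, and let $m\in(0,M)$ be a non-integer. There are a symbol \eqref{p} of order $M$ and singularity index $m$, and a function $u\in\mathcal S(\R^n)$, $u\not\equiv0$, such that $p(D)u=u^2$.
\end{theorem}

Here $p_m$ is not rational, and $m$ can be chosen so that all the hypotheses of \cite{CGR} hold. Thus the statement that all nonzero localized solutions have an exact algebraic rate is true for the whole class \eqref{p} if and only if $n=1$. The symbol and the solution in Theorem \ref{thm3} are complex-valued. For $n\ge2$ we do not decide whether rapidly decreasing solutions can occur in three remaining situations: real equations with general smooth terms, analytic terms with small $q$, and symbols all of whose terms are rational.

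Section 2 contains examples and Section 3 the estimates for the kernel of $P^{-1}$. Theorems \ref{thm1} and \ref{thm2} are proved in Section 4, and Theorem \ref{thm3} in Section 5.

\section{Examples}

\noindent\textbf{Benjamin--Ono equation.} The function $u=2/(1+x^2)$ solves $|D|u+u=u^2$. Here $\mu_0=2\pi$ and $\F^{-1}|\xi|=-1/(\pi x^2)$ for $x\ne0$, so \eqref{Phi} gives $\Phi=2/x^2$, as it should.

\medskip\noindent\textbf{Fractional Schr\"odinger equation.} Let $s>0$ be a non-integer and $q>1$. By Theorems \ref{thm1} and \ref{thm2}, every nonzero bounded solution of
\[
(-\Delta)^su+u=|u|^{q-1}u
\]
which tends to $0$ satisfies \eqref{asy} with $\kappa=n+2s+d$ for some $d\in\N$. The same holds for travelling waves, with symbol $|\xi|^{2s}-v\cdot\xi+1$, whenever this symbol is elliptic. If $u$ is odd, then $d\ge1$. If $v=0$ and $u$ is radial, then $\Phi=c|x|^{-\kappa}$ with $c\neq0$, so $u$ has no zeros outside a ball.

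\begin{remark}\rm
The proof of Theorem \ref{thm2} uses only the inequality $|Pu|\le C|u|^q$. In this form the result fails for $q=1$. Indeed, $u=\exp(-(1-ix)^{1/2})\in\mathcal S(\R)$ is bounded and holomorphic in the upper half-plane. Hence $\hat u$ is supported in $[0,\infty)$, and $|D|u=-iu'=\frac12(1-ix)^{-1/2}u$.
\end{remark}

\section{Kernel expansions and estimates}
Set $K=\F^{-1}(1/p)$. Expanding $1/p$ in powers of $p-p_0$ and collecting terms, we obtain $1/p\sim\sum_\nu k_\nu$ at $\xi=0$. Here $k_\nu$ is homogeneous of degree $\nu$, and $\nu$ runs over the finite sums of the $m_j$. The $k_\nu$ with $\nu<m$ are polynomials, and so is $k_m+p_0^{-2}p_m$. Let $K_\nu$ be the restriction of $\F^{-1}k_\nu$ to $\R^n\setminus0$. It is smooth and homogeneous of degree $-n-\nu$ \cite[Section 7.1]{Ho}, and it vanishes if and only if $k_\nu$ is a polynomial.

The first two lemmas are the classical multipole expansion, adapted to \eqref{p}. The bound $K=O(|x|^{-n-m})$ is in \cite{CN}.

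\begin{lemma}\label{kernel}
We have $K\in L^1(\R^n)\cap C^\infty(\R^n\setminus0)$. For all $L\ge m$ and all $\alpha$,
\[
\partial^\alpha\Big(K-\sum_{m\le\nu<L}K_\nu\Big)=O(|x|^{-n-L-|\alpha|}),\qquad|x|\ge1 .
\]
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty$ equal $1$ near $0$. The functions $(1-\chi)/p$ and $(1-\chi)k_\nu$ are standard symbols. Their kernels are therefore smooth off the origin and rapidly decreasing with all derivatives. The first kernel is integrable, since its symbol has order $-M<0$. The remainder $r=\chi(1/p-\sum_{\nu<L}k_\nu)$ satisfies $|\partial^\beta r|\le C_\beta|\xi|^{L-|\beta|}$. So its dyadic piece in $|\xi|\sim2^{-i}$ contributes at most $C_N2^{-i(n+L+|\alpha|)}(1+2^{-i}|x|)^{-N}$ to $\partial^\alpha\F^{-1}r$. Summing over $i$ gives the estimate.
\end{proof}

In the same way $p\pxi^{-L}$ has an integrable kernel for even $L>M$, so $p(-D)$ maps $W^{L,1}$ to $L^1$. This defines $Pu$ by duality for $u\in L^\infty$. Testing with $K(-\cdot)*\varphi$, $\varphi\in\mathcal S$, we see that \eqref{eq} is equivalent to $u=K*F(u)$.

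\begin{lemma}\label{multipole}
If $|f|\le C\px^{-\gamma}$ with $\gamma>0$, then as $|x|\to\infty$
\begin{equation}\label{mp}
K*f(x)=\sum_{\substack{\nu\ge m\\ n+\nu+|\alpha|<\gamma}}\frac{(-1)^{|\alpha|}}{\alpha!}\Big(\int y^\alpha f(y)dy\Big)\partial^\alpha K_\nu(x)+O(|x|^{-\gamma}).
\end{equation}
\end{lemma}

\begin{proof}
The region $|y|>|x|/2$ contributes at most $C\|K\|_{L^1}|x|^{-\gamma}$ to $\int K(x-y)f(y)dy$. Let $L$ be the least nonnegative integer with $L\ge\gamma-n$. For $|y|\le|x|/2$, replace $K(x-y)$ by its Taylor polynomial in $y$ of degree $<L$. By Lemma \ref{kernel} the error is at most
\[
C|x|^{-n-m-L}\int_{|y|\le|x|/2}|y|^L\langle y\rangle^{-\gamma}dy\le C|x|^{-m-\gamma}\log|x| .
\]
For $|\alpha|<L$ we have $|\alpha|<\gamma-n$, so extending the integral of $y^\alpha f$ to $\R^n$ costs $O(|x|^{-m-\gamma})$. It remains to expand $\partial^\alpha K(x)$ by Lemma \ref{kernel}.
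\end{proof}

The next estimate is the key to Theorem \ref{thm2}. Subtracting Taylor polynomials from a kernel is a familiar device in unique continuation, see \cite{Sa}. What matters here is that the constants do not depend on $N$ and that $\theta$ may be close to $1$.

\begin{proposition}\label{approx}
Assume \eqref{H} and let $0<\theta<1$. There are $c,C,R_0>0$ such that, for all $|x|\ge R_0$ and all real $N\ge1$, some polynomial $\Pi=\Pi_{x,N}$ satisfies
\begin{align}
|K(x-y)-\Pi(y)|&\le C\Big(\frac{|y|}{\theta|x|}\Big)^N+Ce^{-c|x|},&&|y|\le\theta|x|,\label{in}\\
|\Pi(y)|&\le C\Big(\frac{|y|}{\theta|x|}\Big)^N,&&|y|\ge\theta|x| .\label{out}
\end{align}
If the $p_{m_j}$ are only real analytic on $\R^n\setminus0$, this holds for some $\theta=\theta(p)\in(0,1)$.
\end{proposition}

\begin{proof}
Rotate the coordinates so that $x=Re_1$. All constants below are uniform in the rotation, by compactness. Choose $\ve\in(0,1)$ with $\ve+(1-\ve)^{-1}\le1/\theta$, and put
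\[
\psi_0(\eta)=\ve^{-1}|\eta_1|+(1-\ve)|\eta'|,\qquad\eta=(\eta_1,\eta')\in\R^n .
\]
The points $\zeta=\eta+ise_1$ with $|\eta|=1$ and $0\le s\le\psi_0(\eta)$ form a compact subset of $\Omega$. Indeed, $\zeta\cdot\zeta=1-s^2+2is\eta_1$ is real only if $s=0$ or $\eta_1=0$, and then $s<1$. The extensions of the $p_{m_j}$ are homogeneous by the identity theorem. Hence
\[
|p(\eta+ise_1)-p(\eta)|\le Cs\sum_j|\eta|^{m_j-1},\qquad 0\le s\le\psi_0(\eta),\quad\eta\neq0 .
\]
Let $\psi(\eta)=\min\{\psi_0(\eta),c\langle\eta\rangle\}$. For $s\le\psi(\eta)$ the right-hand side is at most $C\delta^{m_1}$ if $|\eta|\le\delta\le1$, and at most $C_\delta c\langle\eta\rangle^M$ if $|\eta|\ge\delta$. Choosing first $\delta$ and then $c$ small, we obtain
\[
|p(\eta+ise_1)|\ge\tfrac12|p(\eta)|,\qquad0\le s\le\psi(\eta).
\]
We also take $c<\frac12\min\{1,\min_{|\eta|=1}\psi_0\}$.

Set $\zeta(\eta)=\eta+i\psi(\eta)e_1$. We claim that
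\begin{equation}\label{contour}
K(z)=\int_{\R^n}e^{iz\cdot\zeta(\eta)}w(\eta)\,d\eta\quad\text{for }z_1>0,\qquad w=\frac{1+i\partial_1\psi}{(2\pi)^np(\zeta)}\in L^\infty .
\end{equation}
To see this, multiply $1/p$ by $e^{-\tau\xi\cdot\xi}$, $\tau>0$, and apply Cauchy's theorem in $\xi_1$ for fixed $\xi'\ne0$. (If $n=1$, apply it to the two half-lines separately; the integrand is bounded near $0$.) Between the two contours $\operatorname{Re}\xi\cdot\xi\ge|\eta|^2/2-1$. Since $\psi\ge c'|\eta|$, we may let $\tau\to0$ by dominated convergence, and \eqref{contour} follows.

The set $A=\{\eta:\psi_0(\eta)\le c\langle\eta\rangle\}$ is bounded. Outside $A$ we have $\psi=c\langle\eta\rangle$, so this region contributes $O(e^{-cz_1})$ to \eqref{contour} when $z_1\ge1$. If $z=x-y$ and $|y|\le\theta R$, then $z_1\ge(1-\theta)R$, which gives the last term in \eqref{in}. On $A$ we have $\psi=\psi_0$, hence for real $y$
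\begin{equation}\label{ydot}
|y\cdot\zeta|\le|y_1\eta_1|+\big(y_1^2\psi^2+(y'\cdot\eta')^2\big)^{1/2}\le\Big(\ve+\frac1{1-\ve}\Big)|y|\psi\le\frac{|y|\psi}\theta .
\end{equation}
Define
\[
\Pi(y)=\int_Ae^{iR\zeta_1}\sum_{0\le j<N}\frac{(-iy\cdot\zeta)^j}{j!}\,w(\eta)\,d\eta .
\]
With $\rho=|y|/(\theta R)$ we have $|y\cdot\zeta|\le\rho R\psi$ and $|e^{iR\zeta_1}|=e^{-R\psi}$. Now \eqref{in} and \eqref{out} follow from the inequalities, valid for $t\ge0$,
\[
e^{-t}\sum_{j\ge N}\frac{(\rho t)^j}{j!}\le\rho^N\quad(\rho\le1),\qquad e^{-t}\sum_{j<N}\frac{(\rho t)^j}{j!}\le\rho^N\quad(\rho\ge1).
\]

Real analytic terms extend to a cone $|\operatorname{Im}\zeta|<2\ve|\operatorname{Re}\zeta|$. In that case the same proof applies with $\psi_0=\ve|\eta|$, and $|y\cdot\zeta|\le|y|\psi/\theta$ holds on $A$ with $\theta=\ve/(1+\ve)$.
\end{proof}

\section{Proof of the main results}
Throughout this section $f=F(u)$, so that $u=K*f$ and $|f|\le C|u|^q$.

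\begin{proof}[Proof of Theorem \ref{thm1}]
\textbf{First step.} We obtain some algebraic decay by an absorption argument of the kind used in \cite{BL}. Let $\gamma=m/2$ and $w_R=\min\{\px,R\}^\gamma$. Then $w_R(x)\le C\langle x-y\rangle^\gamma w_R(y)$ uniformly in $R\geq1$, and $\px^\gamma K\in L^1$. Since $|u|^{q-1}$ is as small as we wish outside a large ball,
\[
\|w_Ru\|_{L^\infty}\le C\|w_R|u|^q\|_{L^\infty}\le\tfrac12\|w_Ru\|_{L^\infty}+C',
\]
with $C'$ independent of $R$. Letting $R\to\infty$ gives $u=O(|x|^{-m/2})$.

\smallskip\noindent\textbf{Second step.} Suppose that $u=O(|x|^{-\gamma})$ with $\gamma>0$. By Lemma \ref{multipole}, $u$ equals $O(|x|^{-q\gamma})$ plus a finite sum of smooth homogeneous functions with degrees in $(-q\gamma,-n-m]$. If this sum is not zero, its nonzero component of highest degree gives \eqref{asy}. If it is zero, we repeat the argument with $q\gamma$ in place of $\gamma$. If the process never stops, $u$ is rapidly decreasing.

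In either case $f=O(|x|^{-q(n+m)})$. The term of degree $-n-m$ in \eqref{mp} is $\mu_0K_m$, and $K_m\not\equiv0$. This proves (i).

Suppose that \eqref{asy} holds, and apply Lemma \ref{multipole} with $\gamma=q\kappa$. The sum in \eqref{mp} cannot vanish, so $\mu_\alpha\neq0$ for some $\alpha$ with $n+m+|\alpha|<q\kappa$. Let $d$ be the least order of such an $\alpha$. The sum has no terms of degree higher than $-n-m-d$, and its component of that degree is $\F^{-1}(k_mH)=-p_0^{-2}\F^{-1}(p_mH)$ on $\R^n\setminus0$. This vanishes only if $p_mH$ is a polynomial, which is impossible if $d=0$ or if $p_m$ is not rational. This proves (ii).

\smallskip\noindent\textbf{Third step.} Let $F\in C^\infty$; then $F(0)=0$ and $F'(0)=0$. By the first step and \eqref{CN}, all derivatives of $u$ are bounded. As in \cite{CN}, we use the interpolation inequality
\[
|\nabla v(x)|\le C_L\|v\|_{L^\infty(B)}^{1-1/L}\|v\|_{C^L(B)}^{1/L},
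\]
where $B$ is the unit ball centred at $x$. It shows that if a derivative $v$ of $u$ is $O(|x|^{-a})$, then $\nabla v=O(|x|^{-a+\delta})$ for every $\delta>0$. Hence a rapidly decreasing solution belongs to $\mathcal S$.

Now suppose that \eqref{asy} holds. Note that $\kappa>1$, and put $\delta=(\kappa-1)/2$, $\gamma=\kappa+\delta$. We prove by induction on $|\alpha|$ that
\[
\partial^\alpha f=O(|x|^{-\gamma-|\alpha|}),\qquad\partial^\alpha u=O(|x|^{-\kappa-|\alpha|}).
\]
This is clear for $\alpha=0$. Assume it for lower orders. Interpolation gives $\partial^\alpha u=O(|x|^{-\kappa-|\alpha|+1+\delta})$, and $F'(u)=O(|x|^{-\kappa})$. So $F'(u)\partial^\alpha u=O(|x|^{-\gamma-|\alpha|})$. The other terms of $\partial^\alpha f$ contain at least two lower derivatives of $u$ and are $O(|x|^{-2\kappa-|\alpha|})$. This gives the bound for $\partial^\alpha f$.

Apply Lemma \ref{multipole} to $\partial^\alpha f$, with exponent $\gamma+|\alpha|$, and integrate by parts in the moments. We find that $\partial^\alpha u=\partial^\alpha\Sigma+O(|x|^{-\gamma-|\alpha|})$, where $\Sigma$ is the sum in \eqref{mp} for $f$ and $\gamma$. Since $\Sigma$ is $\Phi$ plus homogeneous terms of lower degree, this closes the induction and proves (iii).
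\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $u$ be rapidly decreasing. Then $\hat u$ and $\hat f$ are smooth, and $p\hat u=\hat f$.

\smallskip\noindent\textbf{First step.} We show that $\hat u$ and $\hat f$ vanish to infinite order at $0$. Let $G_l$ be the term of degree $l$ in the Taylor series of $\hat u$, with $G_l=0$ for $l\notin\N$. Suppose that $G_d$ is the first nonzero term, and let $j$ be the first index for which $p_{m_j}$ is not rational. The term of degree $d+m_j$ in the expansion of $p\hat u$ at $0$ is
\[
p_{m_j}G_d+\sum_{i<j}p_{m_i}G_{d+m_j-m_i}+p_0G_{d+m_j}.
\]
It is a polynomial, because $\hat f$ is smooth. So $p_{m_j}$ is rational, a contradiction. Thus $\hat u$ is flat at $0$, and so is $\hat f=p\hat u$. In particular $\int\Pi f=0$ for every polynomial $\Pi$.

\smallskip\noindent\textbf{Second step.} We show that $u$ decays exponentially. Choose $\theta$ as in Proposition \ref{approx} and $r$ with $1/\theta<r<q$. Under \eqref{H} this is possible for every $q>1$. In the real analytic case it is possible for $q>1/\theta(p)$. For real $N>0$ put $a_N=\sup|x|^N|u(x)|<\infty$. Then
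\[
|y|^N|f(y)|\le a_{N/r}^r\,w(y),\qquad w=C|u|^{q-r}\in L^1\cap L^\infty .
\]
For $|x|\ge R_0$ and $N\ge1$, the first step gives
\[
u(x)=\int\big(K(x-y)-\Pi_{x,N}(y)\big)f(y)\,dy .
\]
For $|y|\le\theta|x|$ we use \eqref{in}. For $|y|>\theta|x|$ we use \eqref{out}, $K\in L^1$ and $|f|\le(\theta|x|)^{-N}a_{N/r}^r\|w\|_{L^\infty}$. We obtain
\[
|u(x)|\le C(\theta|x|)^{-N}a_{N/r}^r+Ce^{-c|x|}.
\]
Since $u$ is bounded for $|x|\le R_0$, it follows that
\[
a_N\le C\theta^{-N}a_{N/r}^r+(CN)^N,\qquad N\ge1,
\]
with $C$ independent of $N$. In terms of $b_N=a_N^{1/N}/N$ this yields
\[
b_N\le\frac{C^{1/N}}{\theta r}\,b_{N/r}+C .
\]
As $N\to\infty$ the coefficient tends to $1/(\theta r)<1$. Hence $b_N\le B$ for some $B>0$ and all $N=r^j$, $j\in\N$. That is, $|u(x)|\le(BN/|x|)^N$ for these $N$. For large $|x|$ choose such an $N$ with $|x|/(eBr)<N\le|x|/(eB)$. Then $|u(x)|\le e^{-|x|/(eBr)}$.

Therefore $\hat u$ is real analytic on $\R^n$. Since it is flat at $0$, we conclude that $u=0$.
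\end{proof}

\section{Construction of a rapidly decreasing solution}
We now prove Theorem \ref{thm3}. With $\hat u=(2\pi)^ng$ and $h=pg$, the equation $p(D)u=u^2$ becomes
\[
h=T_p(h):=(h/p)*(h/p).
\]
We need a solution $h$ which is flat at the origin. We shall remove its Taylor coefficients one order at a time, by adding to $p$ small terms which oscillate quickly on the sphere. The idea of correcting an error by the quadratic interaction of fast oscillations goes back to Nash \cite{Na}.

Let $\sigma$ exchange $\xi_1$ and $\xi_2$. Call $v$ \emph{symmetric} if $v(-\xi)=v(\xi)$ and $v(\sigma\xi)=\overline{v(\xi)}$. Products, quotients and convolutions preserve this property. Symmetric functions are real on the ray through $\omega_0=(e_1+e_2)/\sqrt2$. We use three real Banach spaces of symmetric functions:
\begin{itemize}
\item $X^j$ consists of the $v\in C^j(\R^n)$ with $\pxi^{n+1}\partial^\alpha v\to0$ at infinity for $|\alpha|\le j$. Its norm is $\|v\|_j=\max_{|\alpha|\le j}\sup\pxi^{n+1}|\partial^\alpha v|$.
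\item $Y^j$ consists of the $v\in X^j$ with $\partial^\alpha v(0)=0$ for $|\alpha|\le j$.
\item $S^j$ consists of the $a\in C^j(\R^n\setminus0)$ for which the norm $|a|_j=\max_{|\alpha|\le j}\sup\pxi^{-M}\min\{1,|\xi|\}^{|\alpha|}|\partial^\alpha a|$ is finite.
\end{itemize}
Call $p\in S^j$ elliptic if $|p|\ge c\pxi^M$. For such $p$,
\begin{equation}\label{alg}
\|v*w\|_{i+j}\le C\|v\|_i\|w\|_j,\qquad\|av/p\|_j\le C|a|_j\|v\|_j\quad(v\in Y^j\text{ in the latter}),
\end{equation}
and $av/p\in Y^j$. The last constant depends only on $j$, $c$ and a bound for $|p|_j$. The second estimate follows from Leibniz' rule and Taylor's formula for $v$ at $0$. In particular $(p,v)\mapsto T_p(v)$ is a smooth map from the elliptic part of $S^j\times Y^j$ to $X^{2j}$.

With $g=h/p$, the derivative of $(p,h)\mapsto h-T_p(h)$ is
\[
L_{p,h}(t,v)=v-2g*\frac{v-tg}p .
\]
For $j\ge1$, a triple $(p,h,E)$ is \emph{regular of level $j$} if $p\in S^j$ is elliptic, $h\in Y^j$, $h=T_p(h)$, $E\subset S^j$ is a finite-dimensional subspace, and $L_{p,h}:E\times Y^j\to X^j$ is onto.

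The map $v\mapsto g*(v/p)$ gains $j$ derivatives and a factor $\pxi^{-M}$, so it is compact from $Y^j$ to $X^j$. Also $Y^j$ has finite codimension in $X^j$. Hence $L_{p,h}(0,\cdot)$ is a Fredholm operator, and for a regular triple $L_{p,h}$ has a bounded right inverse. We need the following form of Graves' theorem \cite{Grv}.

\begin{lemma}\label{graves}
Let $G_\lambda$ be maps between Banach spaces, of class $C^2$ on a fixed ball centred at $z_0$, with uniformly bounded second derivatives. Suppose that $G_\lambda(z_0)\to0$ as $\lambda\to\infty$, and that the $G_\lambda'(z_0)$ have uniformly bounded right inverses $R_\lambda$. Then for large $\lambda$ there are $z_\lambda\to z_0$ such that $G_\lambda(z_\lambda)=0$ and $G'_\lambda(z_\lambda)$ is onto.
\end{lemma}

\begin{proof}
For large $\lambda$, the map $w\mapsto w-G_\lambda(z_0+R_\lambda w)$ is a contraction of the ball $\|w\|\le2\|G_\lambda(z_0)\|$ into itself. Let $w_\lambda$ be its fixed point and $z_\lambda=z_0+R_\lambda w_\lambda$. Then $G_\lambda(z_\lambda)=0$ and $G_\lambda'(z_\lambda)R_\lambda\to I$.
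\end{proof}

In particular, \emph{regular triples are stable}. Let $(p,h,E)$ be regular of level $j$, let $p_\lambda\to p$ in $S^j$, and let the linear maps $\iota_\lambda:E\to S^j$ converge to the inclusion. Applying the lemma to $(t,v)\mapsto v-T_{p_\lambda+\iota_\lambda t}(v)$, we obtain regular triples $(p_\lambda+\iota_\lambda t_\lambda,h_\lambda,\iota_\lambda E)$ of level $j$, with $t_\lambda\to0$ and $h_\lambda\to h$.

For a finite set $\Lambda\subset[m,M]$, let $\mathcal P_\Lambda$ be the space of sums of symmetric homogeneous functions in $C^\infty(\R^n\setminus0)$ with degrees in $\Lambda$. Each homogeneous component is a fixed linear combination of dilates of the sum. So on $\mathcal P_\Lambda$ the norm $|\cdot|_j$ is equivalent to the sum of the $C^j$ norms of the components on the sphere.

\begin{lemma}\label{base}
There are $\Lambda$, $c_0>0$ and a regular triple $(p,h,E)$ of level $1$ such that $p\in c_0+\mathcal P_\Lambda$, $E\subset\mathcal P_\Lambda$, $h(\omega_0)\ne0$, and the component of $p$ of degree $m$ is not zero.
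\end{lemma}

\begin{proof}
\textbf{First step.} We find a solution with a general symbol. Let $w_M=\F(\px^{-2M})$. It is a positive multiple of $|\xi|^{M-n/2}\mathcal K_{M-n/2}(|\xi|)$, where $\mathcal K_\nu$ is the modified Bessel function, and it is bounded and positive. Moreover $w_M*w_M=(2\pi)^nw_{2M}$. By the standard asymptotics of $\mathcal K_\nu$ and the identity $(r^\nu\mathcal K_\nu)'=-r^\nu\mathcal K_{\nu-1}$, we have at infinity
\begin{equation}\label{bessel}
w_M\sim c_M|\xi|^{M-(n+1)/2}e^{-|\xi|},\qquad\nabla\log w_M=-\xi/|\xi|+o(1),
\end{equation}
and likewise for $w_{2M}$.

Let $a$ be smooth, radial and positive off $0$, with $a=|\xi|^2$ for $|\xi|\le1$ and $a=w_M$ for $|\xi|\ge2$. Let
\[
\beta(\xi)=\chi(|\xi|)\prod_{i<j}(\xi_i^2-\xi_j^2),\qquad\beta_\delta(\xi)=\delta^{-n/2}\beta(\xi/\delta),
\]
where $\chi\in C_c^\infty(0,1)$ is real and $\|\beta\|_{L^2}=\|a\|_{L^2}$. For small $\delta>0$ set $g=a+i\beta_\delta$ and $h=g*g$. These are symmetric Schwartz functions, and $g\neq0$ off the origin.

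For real even $v$ we have $v*v(\xi)=\|v\|_{L^2}^2-\frac12\|v-v(\cdot-\xi)\|_{L^2}^2$. Hence for $|\xi|\le2\delta$
\[
\operatorname{Re}h=\tfrac12\|\beta-\beta(\cdot-\xi/\delta)\|_{L^2}^2-\tfrac12\|a-a(\cdot-\xi)\|_{L^2}^2\ge(c\delta^{-2}-C)|\xi|^2,
\]
while $\operatorname{Re}h=a*a>0$ for $|\xi|\ge2\delta$. Fix $\delta<1/2$ with $c\delta^{-2}>C$. Then $h(0)=0$ and $h\neq0$ off the origin. Near $0$ we have $\operatorname{Im}h=2\int|\xi-\eta|^2\beta_\delta(\eta)d\eta=0$, because $\beta$ is even and $\beta\circ\sigma=-\beta$. Also $\operatorname{Re}h$ is invariant under permutations and sign changes of the variables. So $h=c_0|\xi|^2+O(|\xi|^4)$ with $c_0>0$.

Put $p=h/g$, so that $h=T_p(h)$ and $h\in Y^1$. Near $0$ we have $g=|\xi|^2$, hence $|p-c_0|+|\xi||\nabla p|=O(|\xi|^2)$. The function $g-w_M$ is bounded and compactly supported. So by \eqref{bessel}, $h-(2\pi)^nw_{2M}$ and its gradient are $O(w_M)$ at infinity. It follows that $p=c_1|\xi|^M+o(|\xi|^M)$ with $c_1>0$, and $\nabla p=o(|\xi|^M)$. Thus $p\in S^1$ is elliptic. Moreover $p-c_0-c_1|\xi|^M$ lies in the $S^1$-closure of the space $\mathcal D$ of symmetric functions in $C_c^\infty(\R^n\setminus0)$.

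\smallskip\noindent\textbf{Second step.} For $v\in\mathcal D$ we have $v/g\in\mathcal D$ and $L_{p,h}(v/g,v)=v$. The space $\mathcal D$ is dense in $Y^1$, and $Y^1$ has codimension one in $X^1$. For $t=\chi(|\xi|)^2p\bar g^2\in\mathcal D$, the value of $L_{p,h}(t,0)$ at the origin is $2\int\chi^2|g|^4\ne0$. So $L_{p,h}(\mathcal D\times Y^1)$ is dense in $X^1$. Since $L_{p,h}(0\times Y^1)$ is closed and of finite codimension, $(p,h,E)$ is regular of level $1$ for some finite-dimensional $E\subset\mathcal D$.

\smallskip\noindent\textbf{Third step.} Every $\varphi\in\mathcal D$ is a limit in $S^1$ of finite sums of smooth homogeneous functions with degrees in $(m,M)$. To see this, work first in the complex space defined like $S^1$ but without symmetry. Let $\ell$ be a continuous functional which vanishes on all $|\xi|^\nu b(\xi/|\xi|)$ with $m<\nu<M$ and $b$ smooth. These functions depend holomorphically on $\nu$ for $0<\operatorname{Re}\nu<M$, so $\ell$ vanishes on them in this whole strip. By Mellin inversion
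\[
\varphi=\int_\R|\xi|^{M/2+i\tau}b_\tau(\xi/|\xi|)\,d\tau,
\]
where $b_\tau$ is smooth and decreases rapidly in $C^1$ as $|\tau|\to\infty$. Hence $\ell(\varphi)=0$. The Hahn--Banach theorem gives the approximation, and averaging over the symmetries makes the approximants symmetric.

We approximate in this way $p-c_0-c_1|\xi|^M$ and a basis of $E$, and we add $\lambda^{-1}|\xi|^m$ to the $\lambda$-th approximant of $p$. For large $\lambda$, the stability of regular triples gives the result.
\end{proof}

From now on $\Lambda$ and $c_0$ are fixed, and $\mathcal P=\mathcal P_\Lambda$.

\begin{proposition}\label{step}
Let $k\ge1$, and let $(p,h,E)$ be regular of level $2k-1$, with $p\in c_0+\mathcal P$, $E\subset\mathcal P$ and $h(\omega_0)\ne0$. For every $\ve>0$ there is a regular triple $(\tilde p,\tilde h,\tilde E)$ of level $2k+1$, with $\tilde p\in c_0+\mathcal P$ and $\tilde E\subset\mathcal P$, such that
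\[
|\tilde p-p|_{k-1}+\|\tilde h-h\|_{2k-1}<\ve .
\]
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the space of complex homogeneous polynomials of degree $2k$ in $\eta\in\R^n$, and let $\mathcal H_s$ consist of the symmetric ones. Define $\ell:X^{2k}\to\mathcal H_s$ by $\ell(v)(\eta)=(\eta\cdot\nabla)^{2k}v(0)$. For $v,w\in X^k$, evenness gives
\begin{equation}\label{ell}
\ell(v*w)(\eta)=(-1)^k\int(\eta\cdot\nabla)^kv\;(\eta\cdot\nabla)^kw\,d\xi .
\end{equation}
Note that $g=h/p\in Y^{2k-1}\subset Y^k$ and $h=g*g\in X^{2k}$. Our aim is to cancel $\ell(h)$.

\smallskip\noindent\textbf{First step: the oscillations.} The function
\[
I(\omega)=\int_0^\infty r^{2m-2k+n-1}(g/p)^2(r\omega)\,dr
\]
is even and continuous on the sphere. We have $I(\omega_0)>0$, because $g/p$ is real and not identically zero on that ray. So $I\ne0$ on a nonempty open subset $U$ of the sphere such that $U,-U,\sigma U,-\sigma U$ are pairwise disjoint.

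Since $n\ge2$, the vectors $\zeta\in\R^n$ which are orthogonal to some point of $U$ fill a set with interior points. The corresponding polynomials $(\zeta\cdot\eta)^{2k}$ therefore span $\mathcal H$. Choose a basis $(\zeta_l\cdot\eta)^{2k}$, $1\le l\le D$, with $\zeta_l\perp\omega_l\in U$. After small rotations of the pairs $(\omega_l,\zeta_l)$ we may assume that the $\omega_l$ are distinct.

Put $\phi_l(\xi)=(\zeta_l\cdot\xi)/(\omega_l\cdot\xi)$, so that $\nabla\phi_l(\omega_l)=\zeta_l\neq0$. Let $\chi_l\not\equiv0$ be smooth, real, even and homogeneous of degree $0$, supported in disjoint narrow cones around $\pm\omega_l$ which lie over $\pm U$. If the cones are narrow enough, then $\nabla\phi_l\ne0$ on them and the polynomials
\[
W_l(\eta)=\int\chi_l^2(\eta\cdot\nabla\phi_l)^{2k}|\xi|^{2m}(g/p)^2d\xi=\int_{|\omega|=1}\chi_l^2(\eta\cdot\nabla\phi_l)^{2k}I\,d\omega
\]
form a basis of $\mathcal H$. Hence the real-linear map
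\[
Q:\C^D\to\mathcal H_s,\qquad Q(a)=W+\overline{W\circ\sigma},\quad W=2(-1)^k\sum_la_lW_l,
\]
is onto. Fix $a^0$ with $Q(a^0)=-\ell(h)$. For $a\in\C^D$ and large $\lambda$ define
\[
B=\lambda^{-k}|\xi|^m\sum_l\chi_l\big(e^{i\lambda\phi_l}+a_le^{-i\lambda\phi_l}\big),\qquad b=b_{\lambda,a}=B+\overline{B\circ\sigma}\in\mathcal P .
\]
The function $b$ is real-affine in $a$, and $|b|_j+|\partial_ab|_j=O(\lambda^{j-k})$ for bounded $a$.

\smallskip\noindent\textbf{Second step: solving the equation.} On a small fixed ball centred at $z_0=(a^0,0,h)$ in $\C^D\times E\times Y^{2k-1}$, consider
\[
G_\lambda(a,t,v)=\big(v-T_{p+t+b}(v),\ \ell(T_{p+t+b}(v))\big)\in X^{2k-1}\times\mathcal H_s .
\]
For large $\lambda$ the symbols $p+t+b$ are uniformly elliptic and bounded in $S^k$. By \eqref{alg} with $i=j=k$, the $G_\lambda$ are uniformly bounded in $C^2$. We now examine them at $z_0$.

Multiplication by $1/(p+b)-1/p$ or by $\partial_ab/(p+b)$ is uniformly bounded on $Y^k$, and has norm $O(\lambda^{-1})$ on $Y^{k-1}$. Apply \eqref{alg} with the indices $k$ and $k-1$. It shows that the first component of $G_\lambda(z_0)$ tends to $0$, that its derivative in $a$ tends to $0$, and that its derivative in $(t,v)$ tends to $L_{p,h}$ in norm.

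For the second component, write
\[
\frac h{p+b}=g-\frac{bg}p+\frac{b^2g}{p(p+b)} .
\]
The last term and its derivative in $a$ are $O(\lambda^{-k})$ in $Y^k$, so they do not affect the limit. For $|\eta|\le1$,
\[
(\eta\cdot\nabla)^k\frac{Bg}p=i^k|\xi|^m\frac gp\sum_l\chi_l(\eta\cdot\nabla\phi_l)^k\big(e^{i\lambda\phi_l}+(-1)^ka_le^{-i\lambda\phi_l}\big)+O\big(\lambda^{-1}\pxi^{-n-1}\big).
\]
Insert this in \eqref{ell}. The terms with different $l$, and those coming from $B$ and from $\overline{B\circ\sigma}$, have disjoint supports. Every integral which contains $e^{\pm i\lambda\phi_l}$ or $e^{\pm2i\lambda\phi_l}$ tends to $0$ by the Riemann--Lebesgue lemma. What remains is
\[
\ell\big((g-bg/p)*(g-bg/p)\big)\longrightarrow\ell(h)+Q(a).
\]
The left-hand side is a polynomial of degree at most two in $(a,\bar a)$, so its derivative in $a$ converges too.

Thus $G_\lambda(z_0)\to0$. Up to an error which tends to $0$ in norm, $G'_\lambda(z_0)$ is the triangular operator
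\[
(\dot a,\dot t,\dot v)\mapsto\big(L_{p,h}(\dot t,\dot v),\ Q(\dot a)+C_\lambda(\dot t,\dot v)\big),
\]
with $C_\lambda$ uniformly bounded. It therefore has uniformly bounded right inverses. Lemma \ref{graves} provides zeros $z_\lambda=(a,t,\tilde h)\to z_0$ of $G_\lambda$ at which $G_\lambda'$ is onto. Set $\tilde p=p+t+b_{\lambda,a}$, and let $\tilde E$ be the sum of $E$ and the range of $\partial_ab$. For large $\lambda$, which we now fix, the inequality in the statement holds.

\smallskip\noindent\textbf{Third step: the new level.} We have $\tilde h=T_{\tilde p}(\tilde h)\in X^{2k}$ and $\ell(\tilde h)=0$, so $\tilde h\in Y^{2k}$. The equation then gives $\tilde h\in X^{4k}$. Since $\tilde h$ is even, $\tilde h$ and $\tilde g=\tilde h/\tilde p$ belong to $Y^{2k+1}$.

Let $w\in X^{2k+1}$, and solve $G_\lambda'(z_\lambda)(\dot a,\dot t,\dot v)=(w,-\ell(w))$. With $\tilde t=\dot t+(\partial_ab)\dot a\in\tilde E$, this means
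\[
\dot v=w+y,\qquad y=2\tilde g*\frac{\dot v-\tilde t\tilde g}{\tilde p},\qquad\ell(y)=-\ell(w).
\]
Here $y\in X^{2k+1}$, because $\tilde g\in X^{2k+1}$. Hence $\dot v\in X^{2k+1}\cap Y^{2k-1}$ and $\ell(\dot v)=0$. By evenness $\dot v\in Y^{2k+1}$, and $L_{\tilde p,\tilde h}(\tilde t,\dot v)=w$. So the new triple is regular of level $2k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Start from the triple of Lemma \ref{base}, and apply Proposition \ref{step} for $k=1,2,\dots$ with $\ve=2^{-k}\ve_0$. For small $\ve_0$ the symbols remain uniformly elliptic, while their components of degree $m$ and the values $h(\omega_0)$ stay away from zero. The symbols converge in every $S^j$ to some $p\in c_0+\mathcal P$. The solutions converge in every $Y^j$ to some $h\not\equiv0$ with $h=T_p(h)$. Thus $p$ has the form \eqref{p}, with order $M$. Its singularity index is $m$, since $p_m\not\equiv0$ and $m$ is not an integer.

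The function $g=h/p$ belongs to every $Y^j$, and $pg=g*g$. If all derivatives of $g$ are $O(\pxi^{-s})$ with $s>n$, this equation shows that they are $O(\pxi^{-s-M})$. Hence $g\in\mathcal S$, and $u=(2\pi)^n\F^{-1}g$ is the required solution.
\end{proof}

\begin{remark}\rm
For $n\ge2$, the rate given by Theorem \ref{thm2} cannot be bounded in terms of $n$, $m$ and $M$. Stop the construction at level $2k-1$, and approximate the components of $p$ and of a basis of $E$ by polynomials on the sphere. By stability we obtain a nonzero solution of $p(D)u=u^2$ for which $p$ satisfies \eqref{H} and $\F(u^2)\in Y^{2k-1}$. Theorems \ref{thm1} and \ref{thm2} then give $n+m+2k\le\kappa<\infty$.
\end{remark}

\end{document}
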